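# A Gaussian law for the largest eigenvalue of interacting $k$-body fermionic Embedded Gaussian Ensembles at constant filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sums of independent random variables become Gaussian, while the largest eigenvalue of a classical random matrix follows the Tracy–Widom law. Which behaviour governs the spectral edge of a random many-body Hamiltonian is much less clear. Carro, Benet and Pérez Castillo studied this question numerically for the $k$-body fermionic Embedded Gaussian Ensembles in the dilute limit, and left open the limit of constant filling factor. We solve the latter problem for every fixed rank $k\ge2$, in both the orthogonal and the unitary case. For $m$ fermions in $\ell$ levels, the largest eigenvalue is asymptotically Gaussian in total variation, with variance asymptotic to $\binom mk^2/\binom\ell k$. Its fluctuation equals, to leading order, that of the spectral centroid. The same holds for the $\exp(\ell^{1/4})$ largest eigenvalues, whose correlation coefficients all tend to one. The proof shows that every state near the spectral edge has an almost scalar $k$-body density matrix.

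## 1. Introduction

Limit laws are useful because they forget most details of the model that produces them. The central limit theorem is the oldest example. Random Matrix Theory provides another for strongly dependent variables: the largest eigenvalue of the classical Gaussian ensembles follows the Tracy–Widom distributions [1].

The classical ensembles couple all states to one another, whereas physical forces involve few particles. The embedded ensembles of Mon and French [2] account for this, and much is known about their level density [3,4]. Their spectral edge has been explored mainly by simulation. Santos, Kusnezov and Jacquod [5] compared ground-state distributions of several dense two-body models with those of the orthogonal ensemble. Carro, Benet and Pérez Castillo [6] found, at fixed particle number, a transition from a nearly Gaussian law at small $k/m$ to the Tracy–Widom law at $k=m$. They suggested that the Gaussian law might become exact as $k/m\to0$, and posed the case of constant filling factor as an open problem. Later numerical work is reviewed in [7].

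At constant filling, the unitary ensemble is the complex Sachdev–Ye–Kitaev (SYK) model at fixed charge [8]. For the Majorana SYK model, the location of the edge has recently been determined [9,10], and a central limit theorem is known for the free energy at high temperature [11]. A Gaussian ground-state energy was observed numerically in [12]. For the embedded ensembles at constant filling, the only limit law we know of concerns $k=1$. There the largest eigenvalue is a partial sum of eigenvalues of a Wigner matrix, treated in the complex case in [13].

The aim of this paper is to prove the limit law for all $k\ge2$. The Gaussian Poincaré inequality and the density-matrix bounds of Christiansen [14] and Visconti [15] give a variance $O(\ell^k)$. This is already the order of the variance of the centroid, so it does not identify the law. We show that everything other than the centroid contributes $o(\ell^k)$, an instance of superconcentration in the sense of [16].

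## 2. Matrix model and definitions

Let $a_1,\dots,a_\ell$ be fermionic annihilation operators and $\mathcal F_q$ the $q$-particle space. For $I=\{i_1<\dots<i_q\}$ put $\Psi_I^\dagger=a_{i_1}^\dagger\cdots a_{i_q}^\dagger$ and $A_{IJ}=\Psi_I^\dagger\Psi_J$. A matrix $u$ on $\mathcal F_q$, written in the basis $\Psi_I^\dagger|0\rangle$, defines the $q$-body operator $\hat u=\sum_{I,J}u_{IJ}A_{IJ}$. We write $\|\cdot\|$ for operator and vector norms, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

Let $\mathcal H_q$ be the space of real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices on $\mathcal F_q$. Its standard orthonormal basis $(e_x)$ consists of the matrices $|I\rangle\langle I|$, $(|I\rangle\langle J|+|J\rangle\langle I|)/\sqrt2$ and, if $\beta=2$, $\mathrm i(|I\rangle\langle J|-|J\rangle\langle I|)/\sqrt2$. Put $A_x=\hat e_x$. The embedded ensemble is

$$V=\hat v\ \text{ on }\mathcal F_m,\qquad v=\sum_xg_xe_x\in\mathcal H_k,$$

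with independent standard Gaussians $g_x$. Thus $v$ is a GOE or GUE matrix. The eigenvalues of $V$ are $\lambda_1\ge\dots\ge\lambda_N$, where $N=\binom\ell m$.

Throughout, $k\ge2$ and $\kappa>0$ are fixed, $\kappa\le m/\ell\le1-\kappa$, and $\ell$ is sufficiently large. Positive constants $c,C$ depend only on $k$ and $\kappa$.

The centroid of the spectrum is

$$\bar\lambda=\frac{\operatorname{tr}V}N=\binom mk\binom\ell k^{-1}\operatorname{tr}v .$$

It is a centred Gaussian with variance

$$\sigma^2=\binom mk^2\binom\ell k^{-1}\sim\frac{(m/\ell)^{2k}}{k!}\,\ell^k.\tag{1}$$

The identity of $\mathcal F_k$ is mapped to the scalar $\binom mk$ on $\mathcal F_m$. Hence $V-\bar\lambda$ depends only on the traceless part of $v$ and is independent of $\bar\lambda$.

The $q$-body density matrix of a unit vector $\phi\in\mathcal F_m$ is defined by $\operatorname{tr}(u\,\Gamma_q(\phi))=\langle\phi,\hat u\phi\rangle$. That of the maximally mixed state is the scalar matrix $\bar\Gamma_q=\binom mq/\binom\ell q$. In particular $\bar\lambda=\operatorname{tr}(v\bar\Gamma_k)$.

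We also use the contraction $\Phi u=\sum_ia_iua_i^\dagger$ and its Hilbert–Schmidt adjoint $\Phi^*u=\sum_ia_i^\dagger ua_i$, which underlie the decomposition of interactions by unitary rank (see [3,4]). For $u$ on $\mathcal F_q$, the anticommutation relations give

$$\Phi\Phi^*u=(\ell-2q)u+\Phi^*\Phi u,\qquad \widehat{\Phi^*u}=(m-q)\,\hat u\ \text{ on }\mathcal F_m.\tag{2}$$

By induction on $q$, it follows that $\ell-2q\le\Phi\Phi^*\le(q+1)\ell$ on such matrices.

We shall need two standard Gaussian estimates. First, for Hermitian $d\times d$ matrices $T_x$ [17, Theorem 4.1.1],

$$\mathbb E\Big\|\sum_xg_xT_x\Big\|\le\Big(2\log(2d)\sum_x\|T_x\|^2\Big)^{1/2}.\tag{3}$$

Since $N\le2^\ell$, a centred Gaussian $w\in\mathcal H_q$, $q\le k$, with covariance at most $\tau^2$ therefore satisfies

$$\mathbb E\|\hat w\|\le C\tau\ell^{q+1/2}.\tag{4}$$

(Complete the covariance to $\tau^2$ with an independent Gaussian and use Jensen's inequality.) Second, an $L$-Lipschitz function $F$ of a standard Gaussian vector obeys $\operatorname{Var}F\le\mathbb E|\nabla F|^2$ and $\mathbb Ee^{t(F-\mathbb EF)}\le e^{t^2L^2/2}$. For $n$ such functions, $\mathbb E\max_i(F_i-\mathbb EF_i)\le L\sqrt{2\log n}$ [18].

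Finally, for a Gibbs state $\rho=e^{\theta K}/\operatorname{tr}e^{\theta K}$ on $\mathcal F_m$ and a Hermitian $A$, set

$$\langle A\rangle=\operatorname{tr}\rho A,\qquad G_A(t)=\operatorname{tr}(\rho^{1-t}A\rho^tA),\qquad (A,A)=\int_0^1G_A(t)\,dt.$$

The last quantity is the Duhamel two-point function [19]. In the eigenbasis of $K$, the function $G_A$ is a nonnegative combination of exponentials. It is thus log-convex and symmetric about $1/2$, and $(A,A)\ge G_A(1/2)$. The derivative of $\langle A\rangle$ when $K$ is varied in the direction $A$ is $\theta[(A,A)-\langle A\rangle^2]$.

## 3. Results

Our main result covers the quantities examined in [6]: the mean and width, the shape of the distribution, and the correlation between the leading eigenvalues.

**Theorem 1.** *Let $\beta\in\{1,2\}$ and $k\ge2$. For all $1\le j\le\exp(\ell^{1/4})$,*

$$\operatorname{Var}(\lambda_j-\bar\lambda)\le\frac{C\sigma^2}{\sqrt{\log\ell}}.\tag{5}$$

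*Moreover, uniformly for $i,j$ in this range:*

*(a) $c\,\ell^{k+1/2}\le\mathbb E\lambda_j\le C\ell^{k+1/2}$ and $\sigma^2\le\operatorname{Var}\lambda_j\le\sigma^2(1+C/\sqrt{\log\ell})$.*

*(b) The law of $(\lambda_j-\mathbb E\lambda_j)/\sigma$ is within $C/\sqrt{\log\ell}$ of the standard Gaussian in total variation. All its moments converge, so the skewness and the excess kurtosis tend to zero.*

*(c) The correlation coefficient of $\lambda_i$ and $\lambda_j$ is at least $1-C/\sqrt{\log\ell}$.*

Since $\log N\asymp\ell$, the mean and the width grow like $(\log N)^{k+1/2}$ and $(\log N)^{k/2}$. The powers of $N$ fitted in the dilute limit are thus replaced by powers of $\log N$. By the symmetry $v\to-v$, the same fluctuation results hold for the ground-state energy.

The gradient of $\lambda_j-\bar\lambda$ with respect to $v$ is controlled by $\Gamma_k-\bar\Gamma_k$, evaluated at an eigenvector. The heart of the matter is therefore the following statement. Set

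$$p=\begin{cases}k-1&\text{if $\beta=1$ and $k$ is odd},\\ k&\text{otherwise},\end{cases}\qquad\mathcal E=\ell^{(k+p+1)/2}.$$

Note that $p\ge2$, that $p$ is even when $\beta=1$, and that $\mathcal E\ge\ell^k$.

**Theorem 2.** *For each $\delta\in[\ell^{-1/2},1/2]$ there is a random variable $\xi\ge0$ with $\mathbb E\xi\le C$ such that, simultaneously for all unit vectors $\phi\in\mathcal F_m$,*

$$\|\Gamma_k(\phi)-\bar\Gamma_k\|_2^2\le\frac{C\ell^k}{\sqrt{\log(1/\delta)}}\left(\xi+\frac{\lambda_1-\langle\phi,V\phi\rangle}{\delta\,\mathcal E}\right).$$

For a Slater determinant the left side is of order $\ell^k$, so the gain comes from being close to the edge.

The proof has three steps. We first show that a large deviation from $\bar\Gamma_k$ requires a macroscopic value of some quadratic operator, that is, a mean field or a pair condensate. We then show that the random interaction leaves little weight in low-energy one-fermion excitations. Finally, rotation invariance shows that macroscopic order would require such excitations.

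### 3.1. Reduction to quadratic operators

Let $\mathcal B$ consist of the operators of the four types

$$\sum b_{ij}a_i^\dagger a_j\ \ (b^T=b,\ \operatorname{tr}b=0),\qquad \sum b_{ij}a_i^\dagger a_j,\quad\sum b_{ij}a_i^\dagger a_j^\dagger,\quad\sum b_{ij}a_ia_j\ \ (b^T=-b),$$

where $b$ is a complex matrix with $\|b\|_2=1$. Put $M(\phi)=\sup_{B\in\mathcal B}\|B\phi\|^2$.

**Lemma 1.** *Every $B\in\mathcal B$ satisfies $\|B\|^2\le C\ell$. For $1\le q\le k$ and every unit $\phi\in\mathcal F_m$,*

$$\|\Gamma_q(\phi)-\bar\Gamma_q\|_2^2\le C\ell^{q-1}(1+M(\phi)),\qquad\|\Gamma_q(\phi)\|_2^2\le C\ell^q.\tag{6}$$

The second bound is known [14,15]. We obtain the first by iterating the anticommutator argument used in [14], where it is attributed to Bell.

*Proof.* Let $c_1,\dots,c_{2\ell}$ be the Majorana operators $a_i+a_i^\dagger$ and $\mathrm i(a_i^\dagger-a_i)$, and let $c_S$ denote their ordered products. For $O=\sum_{|S|=r}t_Sc_S$, homogeneous of degree $r$, put

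$$|O|^2=\sum_S|t_S|^2,\qquad\partial_TO=c_T^\dagger\sum_{S\supset T}t_Sc_S .$$

Then $\partial_TO$ is homogeneous of degree $r-|T|$, and $\sum_{|T|=n}|\partial_TO|^2=\binom rn|O|^2$. Up to a sign, $\partial_T$ is a composition of the graded commutators $\partial_\nu O=\frac12(c_\nu O-(-1)^rOc_\nu)$.

For $r\ge1$, the identity $rO=\sum_\nu c_\nu\partial_\nu O$ gives $\|O\phi\|^2\le2\ell\sum_\nu\|\partial_\nu O\phi\|^2$. For odd $r$ we have $c_Sc_{S'}^\dagger=-(-1)^{|S\cap S'|}c_{S'}^\dagger c_S$. Expanding $(-1)^{|S\cap S'|}=\sum_{T\subset S\cap S'}(-2)^{|T|}$ yields

$$O^\dagger O+OO^\dagger=-\sum_{T\ne\emptyset}(-2)^{|T|}(\partial_TO)^\dagger\partial_TO\le\sum_{|T|\text{ odd}}2^{|T|}(\partial_TO)^\dagger\partial_TO .$$

If $r$ is even, we apply this inequality to each $\partial_\nu O$. For $2\le r\le2k$ and any $\phi$ in Fock space, we find

$$\|O\phi\|^2\le C\ell\sum_{|T|\ge2,\ |T|\text{ even}}\|\partial_TO\,\phi\|^2.\tag{7}$$

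Let $\mathcal P_r$ be spanned by the normal-ordered operators $\sum t_{i_1\dots i_n;j_1\dots j_{r-n}}a^\dagger_{i_1}\cdots a^\dagger_{i_n}a_{j_1}\cdots a_{j_{r-n}}$ whose tensor is antisymmetric in each group of indices and has zero contraction between the groups. By Wick's theorem, such an operator is unchanged by total antisymmetrization of its factors, since every correction contains a contraction. It is therefore homogeneous of degree $r$. A graded commutator with $a_i$ or $a_i^\dagger$ fixes one index of $t$ and preserves these conditions, so $\partial_T\mathcal P_r\subset\mathcal P_{r-|T|}$.

For a unit vector $\phi$, let $M_r=\sup\{\|O\phi\|^2:O\in\mathcal P_r,\ |O|=1\}$. Then $M_0=1$, and (7) gives $M_r\le C\ell(M_{r-2}+M_{r-4}+\dots+M_0)$ for even $r$. Hence

$$M_2\le C\ell,\qquad M_{2q}\le C\ell^{q-1}(1+M_2).$$

The space $\mathcal P_2$ is the orthogonal sum of the four types in $\mathcal B$, and on each type $|B|\asymp\|b\|_2$. Thus $M_2\asymp M(\phi)$, which also proves $\|B\|^2\le C\ell$.

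Now let $\phi\in\mathcal F_m$ and $d_q=\Gamma_q(\phi)-\bar\Gamma_q$, so that $d_0=0$. By (2), $\Phi d_q=(m-q+1)d_{q-1}$. Let $u$ be the orthogonal projection of $d_q$ onto $\ker\Phi$. It is Hermitian, and it is orthogonal to $\bar\Gamma_q$, which is a multiple of $\Phi^*1$. Also $\hat u\in\mathcal P_{2q}$ and $|\hat u|=2^{-q}\|u\|_2$, because the $\sqrt2a_i,\sqrt2a_i^\dagger$ form an orthonormal basis in degree one. Therefore

$$\|u\|_2^2=\langle\phi,\hat u\phi\rangle\le M_{2q}^{1/2}\|u\|_2,\qquad\|d_q-u\|_2^2\le\frac{\|\Phi d_q\|_2^2}{\ell-2q+2}\le2\ell\|d_{q-1}\|_2^2 .$$

So $\|d_q\|_2^2\le M_{2q}+2\ell\|d_{q-1}\|_2^2$, and induction proves the first bound in (6). The second follows from $M(\phi)\le C\ell$ and $\|\bar\Gamma_q\|_2^2\le\ell^q$. ∎

Two consequences will be used repeatedly. By convexity, every mixed state satisfies $\sum_x\langle A_x\rangle^2\le C\ell^q$, where the sum runs over the basis of $\mathcal H_q$. Also, for deterministic Hermitian $Q$, each ordered eigenvalue of $V+Q$ is a $C\ell^{k/2}$-Lipschitz function of $v$.

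### 3.2. A sum rule at low temperature

Fix $\delta\in[\ell^{-1/2},1/2]$ and set

$$h=\log\frac1\delta,\qquad\theta=\frac{\ell}{\delta\mathcal E},\qquad\epsilon=\frac{\sqrt h}{\theta}.\tag{8}$$

**Lemma 2.** *Let $Q$ be any deterministic Hermitian operator on $\mathcal F_m$. Let $\rho\propto e^{\theta(V+\epsilon Q)}$ be the Gibbs state and $X=\rho^{1/2}$. Then*

$$\mathbb E\|\Phi X\|_2^{2p}\le C\delta\ell^{2p}.\tag{9}$$

The starting point is the usual integration by parts for the mean energy (see, e.g., [10]). The quantity $\|\Phi X\|_2$ is related to the operator size of $\rho^{1/2}$ studied by Qi and Streicher [20].

*Proof.* In this proof $x$ labels the basis of $\mathcal H_p$. If $p=k$, put $w=v$ and $\mu=1$. If $p=k-1$, put $w=\Phi v$ and $\mu=m-k+1$. In both cases $\mu\ge c\ell^{k-p}$, and $w\in\mathcal H_p$ has covariance at most $C\ell^{k-p}$. By (4), $\mathbb E\|\hat w\|\le C\mathcal E$.

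The coordinate $w_x$ equals $\operatorname{tr}(ve_x)$ in the first case and $\operatorname{tr}(v\,\Phi^*e_x)$ in the second. By (2), moving $v$ in the corresponding direction moves $V$ in the direction $\mu A_x$. Gaussian integration by parts gives

$$\mathbb E\langle\hat w\rangle=\sum_x\mathbb E\,w_x\langle A_x\rangle=\theta\mu\sum_x\mathbb E\big[(A_x,A_x)-\langle A_x\rangle^2\big].\tag{10}$$

Since $\mathcal E/\theta=\delta\ell^{k+p}$ and $G_{A_x}(1/2)\le(A_x,A_x)$, we obtain

$$\mathbb E\sum_x\operatorname{tr}(XA_xXA_x)\le\frac{C\mathcal E}{\theta\mu}+C\ell^p\le C\delta\ell^{2p}.\tag{11}$$

We now bound this sum from below. With $I,J$ running over $p$-element sets,

$$\sum_xA_xXA_x=\frac\beta2\sum_{I,J}A_{IJ}XA_{JI}+\frac{2-\beta}2\sum_{I,J}A_{IJ}XA_{IJ}.$$

Put $E_{ij}=a_i^\dagger a_j$, and define two maps on matrices on $\mathcal F_m$:

$$\mathcal S(Y)=\sum_{i,j}E_{ij}YE_{ji}=\Phi^*\Phi Y,\qquad\mathcal R(Y)=\sum_{i,j}E_{ij}YE_{ij}.$$

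Both are self-adjoint for the Hilbert–Schmidt product, and $\mathcal S\ge0$.

When the $2p$ indices are distinct, the factors of $E_{i_1j_1}\cdots E_{i_pj_p}$ commute and their product is $\pm A_{IJ}$. Each disjoint pair $(I,J)$ arises in $p!^2$ ways, and the sign occurs on both sides of $X$. There are $O(\ell^{2p-1})$ terms with a repeated index, and each contributes at most $\|X\|_2^2=1$ in absolute value. Hence

$$p!^2\sum_x\operatorname{tr}(XA_xXA_x)=\frac\beta2\operatorname{tr}(X\mathcal S^pX)+\frac{2-\beta}2\operatorname{tr}(X\mathcal R^pX)+O(\ell^{2p-1}).$$

The second term vanishes if $\beta=2$. It is nonnegative if $\beta=1$, because $p$ is then even; this is the reason for the definition of $p$. Jensen's inequality for the spectral measure of $\mathcal S$ gives $\operatorname{tr}(X\mathcal S^pX)\ge\|\Phi X\|_2^{2p}$. Together with (11) and $\delta\ge1/\ell$, this proves (9). ∎

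### 3.3. Absence of quadratic order

The next step uses an identity of the type behind Bogoliubov's inequality and the Mermin–Wagner theorem [21]. Here the symmetry belongs to the distribution of $V$, and not to its individual realizations.

**Lemma 3.** *For $B\in\mathcal B$, let $Q=B^\dagger B$, which conserves particle number. Then*

$$\mathbb E\lambda_1(V+\epsilon Q)\le\mathbb E\lambda_1(V)+C\delta\mathcal E.$$

*Proof.* Let $\rho$ and $X$ be as in Lemma 2. For $i<j$ put $L_{ij}=E_{ij}-E_{ji}$ and $D_{ij}=[L_{ij},\cdot\,]$. Conjugation by $e^{tL_{ij}}$ conjugates $v$ by a real orthogonal matrix, so it preserves the law of $V$ for both values of $\beta$. Therefore

$$\mathbb E\log\operatorname{tr}\exp\big(\theta V+\theta\epsilon\,e^{tL_{ij}}Qe^{-tL_{ij}}\big)$$

does not depend on $t$. Its second derivative at $t=0$ gives

$$-\mathbb E\langle D_{ij}^2Q\rangle=\theta\epsilon\,\mathbb E\big[(D_{ij}Q,D_{ij}Q)-\langle D_{ij}Q\rangle^2\big]\le\sqrt h\;\mathbb E(D_{ij}Q,D_{ij}Q).\tag{12}$$

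We first sum the left side. On the coefficient matrix $b$ of $B$, the map $D_{ij}$ acts as the commutator with $l_{ij}=|i\rangle\langle j|-|j\rangle\langle i|$, and

$$\sum_{i<j}[l_{ij},[l_{ij},b]]=-2(\ell-1)b-2b^T+2(\operatorname{tr}b)1 .$$

Thus $\sum_{i<j}D_{ij}^2B=-\chi B$ with $\chi\in\{2\ell,2\ell-4\}$.

Let $z_i=\|[a_i,B]\|+\|[a_i^\dagger,B]\|$. These commutators are linear in the fermion operators, with coefficients proportional to a row or a column of $b$. Hence $\sum_iz_i^2\le C$. Since $\|D_{ij}B\|\le z_i+z_j$,

$$-\sum_{i<j}D_{ij}^2Q=2\chi Q-2\sum_{i<j}(D_{ij}B)^\dagger D_{ij}B\ge2\chi Q-C\ell.\tag{13}$$

For the right side of (12), put $Z_j=[a_j,Q]$. Then $\|Z_j\|\le\|B\|z_j$, so $\sum_j\|Z_j\|^2\le C\ell$. Moreover,

$$D_{ij}Q=(a_i^\dagger Z_j+Z_j^\dagger a_i)-(a_j^\dagger Z_i+Z_i^\dagger a_j).$$

The function $G(t)=\sum_{i<j}\mathbb E\,G_{D_{ij}Q}(t)$ is log-convex and symmetric about $1/2$, and $G(0)\le C\ell^2$. At the midpoint we use the norm $\|\rho^{1/4}Y\rho^{1/4}\|_2$, which is unchanged under $Y\to Y^\dagger$. The triangle inequality gives

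$$G(\tfrac12)\le8\sum_{i,j}\mathbb E\operatorname{tr}(XZ_j^\dagger a_iXa_i^\dagger Z_j)=8\sum_j\mathbb E\operatorname{tr}\big(Z_jXZ_j^\dagger\,\Phi X\big)\le C\ell\,\mathbb E\|\Phi X\|_2 .$$

By Lemma 2, $G(1/2)\le C\ell^2\delta^{1/(2p)}$. Log-convexity then gives $G(t)\le C\ell^2\delta^{t/p}$ on $[0,1/2]$, and so $\int_0^1G\le C\ell^2/h$. Combining this with (12) and (13), we obtain

$$\mathbb E\langle Q\rangle\le C+\frac{C\ell}{\sqrt h}\le\frac{C\ell}{\sqrt h}.$$

The function $P(y)=\theta^{-1}\mathbb E\log\operatorname{tr}e^{\theta(V+yQ)}$ is convex, and $P'(\epsilon)=\mathbb E\langle Q\rangle$. Consequently

$$\mathbb E\lambda_1(V+\epsilon Q)\le P(\epsilon)\le P(0)+\epsilon\,\mathbb E\langle Q\rangle\le\mathbb E\lambda_1(V)+\frac{\log N}\theta+\frac{C\ell}\theta .$$

The claim follows because $\log N\le\ell$ and $\ell/\theta=\delta\mathcal E$. ∎

*Proof of Theorem 2.* The set $\mathcal B$ is a union of four unit spheres in real spaces of dimension at most $2\ell^2$. Choose a $1/2$-net in each, and call their union $\mathcal N$. We may take $\log|\mathcal N|\le C\ell^2$. Since $B\phi$ is linear in $b$, we have $M(\phi)\le4\max_{B\in\mathcal N}\|B\phi\|^2$. Put

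$$\Xi=\max_{B\in\mathcal N}\lambda_1(V+\epsilon B^\dagger B)-\lambda_1(V)\ge0 .$$

Lemma 3 and Gaussian concentration, with Lipschitz constant $C\ell^{k/2}$, give

$$\mathbb E\Xi\le C\delta\mathcal E+C\ell^{k/2+1}\le C\delta\mathcal E .$$

The last step uses $\delta\mathcal E\ge\ell^{(k+p)/2}$ and $p\ge2$. This is where $k=1$ is excluded.

For every unit $\phi$ and every $B\in\mathcal N$, the variational principle gives $\epsilon\|B\phi\|^2\le\Xi+\lambda_1-\langle\phi,V\phi\rangle$. By (8),

$$M(\phi)\le\frac{4\ell}{\sqrt h}\cdot\frac{\Xi+\lambda_1-\langle\phi,V\phi\rangle}{\delta\mathcal E}.$$

Insert this in (6) and take $\xi=1+\Xi/(\delta\mathcal E)$. ∎

### 3.4. Position of the leading eigenvalues

To apply Theorem 2 beyond the first eigenvalue, we need to know that the following ones lie close to it. We also determine the order of the mean, whose Majorana counterpart is known more precisely [9,10].

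**Lemma 4.** *We have $c\,\ell^{k+1/2}\le\mathbb E\lambda_1\le C\ell^{k+1/2}$. For $1\le j\le\exp(\ell^{1/4})$,*

$$\mathbb E(\lambda_1-\lambda_j)\le C\ell^{k-1/2}\log(2j).\tag{14}$$

*Proof.* Here $x,y$ label the basis of $\mathcal H_k$. The upper bound on $\mathbb E\lambda_1$ is (4).

For the lower bound, take $\rho\propto e^{\vartheta V}$ with $\vartheta>0$. The tangent to the convex function $G_A$ at zero gives

$$(A,A)\ge\langle A^2\rangle-\frac\vartheta4\langle[A,[A,V]]\rangle .$$

Keeping only the real basis elements with $I\cap J=\emptyset$ shows that $\sum_xA_x^2\ge\frac12\binom mk\binom{\ell-m}k\ge c\ell^{2k}$. Each $A_y$ commutes with all but $O(\ell^{2k-1})$ of the $A_x$. So (3) gives $\mathbb E\|\sum_x[A_x,[A_x,V]]\|\le C\ell^{3k-1/2}$. Integrating by parts as in (10),

$$\mathbb E\lambda_1\ge\mathbb E\langle V\rangle\ge\vartheta\big(c\ell^{2k}-C\vartheta\ell^{3k-1/2}-C\ell^k\big).$$

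Taking $\vartheta$ to be a small multiple of $\ell^{1/2-k}$ proves the lower bound.

For (14), let $r=\lceil2\kappa^{-2}\log_2(2j)\rceil$, which is at most $\kappa\ell$. For a set $R$ of $r$ levels, write $V=V_R+W_R$, where $W_R$ collects the $O(r\ell^{2k-1})$ terms involving a level of $R$. The two parts are independent.

The operator $V_R$ conserves the number $n$ of particles in $R$ and acts trivially on those levels. Its largest eigenvalue $\eta_n$ in the sector $n$ therefore has multiplicity at least $\binom rn$. For each $0\le n\le r$, choose a subspace of that dimension in the corresponding eigenspace, depending only on $V_R$. Let $\omega_R$ be the norm of $W_R$ compressed to the sum of these subspaces, which has dimension $2^r$. Applying (3) conditionally on $V_R$ gives $\mathbb E\omega_R\le Cr\ell^{k-1/2}$. By the min–max principle, $\eta_n\le\lambda_1+\omega_R$ for every $n$, and $\eta_n\le\lambda_j+\omega_R$ if $\binom rn\ge j$.

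Let $\psi$ be a unit eigenvector for $\lambda_1$, and let $\pi_R$ be its weight in the sectors with $\binom rn\ge j$. Decomposing $\langle\psi,V_R\psi\rangle$ over the sectors gives

$$\pi_R(\lambda_1-\lambda_j)\le\omega_R+\langle\psi,W_R\psi\rangle.\tag{15}$$

Now average over all $R$. For each occupation pattern, $n$ is hypergeometric with mean $rm/\ell$ and variance at most $r/4$. By Chebyshev's inequality, $\min(n,r-n)\ge\kappa r/2$ with probability at least $1/2$. In that event $\binom rn\ge2^{\kappa r/2}\ge j$. The average of $\pi_R$ is thus at least $1/2$.

The average of $W_R$ is $\sum_xf_xg_xA_x$ with deterministic $0\le f_x\le2kr/\ell$. By (4), its expected norm is at most $Cr\ell^{k-1/2}$. Taking expectations in the average of (15) proves (14). ∎

### 3.5. The limit law

*Proof of Theorem 1.* The function $F=\lambda_j-\bar\lambda$ is Lipschitz in $v$. At a point of differentiability, first-order perturbation theory shows that its derivative in a direction $u$ is $\operatorname{tr}\big(u(\Gamma_k(\phi)-\bar\Gamma_k)\big)$ for some unit eigenvector $\phi$ of $\lambda_j$. This remains true if the eigenvalue is degenerate, with $\phi$ depending on $u$.

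Apply Theorem 2 with $\delta=\ell^{-1/4}$, so that $\delta\mathcal E\ge\ell^{k-1/4}$. The Poincaré inequality and (14) give

$$\operatorname{Var}F\le\frac{C\ell^k}{\sqrt{\log\ell}}\left(\mathbb E\xi+\frac{\mathbb E(\lambda_1-\lambda_j)}{\ell^{k-1/4}}\right)\le\frac{C\ell^k}{\sqrt{\log\ell}} .$$

By (1), this is (5).

Write $(\lambda_j-\mathbb E\lambda_j)/\sigma=g+Y_j$, where $g=\bar\lambda/\sigma$. The variable $g$ is a standard Gaussian independent of all the $Y_j$. Each $Y_j$ is centred, with $\mathbb EY_j^2\le C/\sqrt{\log\ell}$. Part (a) follows from this and Lemma 4. Part (c) follows from $\operatorname{Cov}(\lambda_i,\lambda_j)=\sigma^2(1+\mathbb EY_iY_j)$.

For (b), let $\varphi$ be the standard Gaussian density. The density of $g+Y_j$ is $\mathbb E\varphi(\cdot-Y_j)$. Taylor's formula and $\mathbb EY_j=0$ give

$$\|\mathbb E\varphi(\cdot-Y_j)-\varphi\|_{L^1}\le\tfrac12\|\varphi''\|_{L^1}\,\mathbb EY_j^2\le\frac{C}{\sqrt{\log\ell}} .$$

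Finally, $Y_j$ is $C$-Lipschitz in $v$, so each of its moments is bounded uniformly in $\ell$. Hence $\mathbb E|Y_j|^n\le(\mathbb EY_j^2\,\mathbb EY_j^{2n-2})^{1/2}\to0$ for every $n\ge1$, and all moments of $g+Y_j$ converge. ∎

The hypothesis $k\ge2$ cannot be dropped from (5). For $k=1$, let $v^\circ$ be the traceless part of $v$. Then $\lambda_1-\bar\lambda$ is the product of $\|v^\circ\|_2$ and an independent angular factor, and its mean is of order $\ell^{3/2}$. The first factor has mean of order $\ell$ and variance of order one. Thus $\operatorname{Var}(\lambda_1-\bar\lambda)\ge c\ell$, which is comparable to $\sigma^2$.

## 4. Summary and conclusions

We have determined the law of the largest eigenvalue of the orthogonal and unitary fermionic Embedded Gaussian Ensembles at constant filling factor, for every fixed rank $k\ge2$. This answers the constant-filling question of [6]. The law is Gaussian, its variance is asymptotic to $\binom mk^2/\binom\ell k$, and no Tracy–Widom component survives at this scale. The upper edge of the spectrum moves rigidly with the centroid, so the correlation coefficient of the two largest eigenvalues tends to one. The reason is that states near the edge support neither a macroscopic mean field nor a pair condensate.

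Our argument does not cover the limit of fixed $m$ simulated in [6]. We do not claim that the rate $(\log\ell)^{-1/2}$ is optimal. The true size and law of the residual fluctuation of $\lambda_1-\bar\lambda$ at constant filling, and the spacing statistics at the edge, are not determined here.

## References

1. C. A. Tracy and H. Widom, Commun. Math. Phys. **159** (1994) 151; **177** (1996) 727.
2. K. K. Mon and J. B. French, Ann. Phys. **95** (1975) 90.
3. L. Benet, T. Rupp and H. A. Weidenmüller, Ann. Phys. **292** (2001) 67.
4. V. K. B. Kota, *Embedded Random Matrix Ensembles in Quantum Physics*, Springer, 2014.
5. L. F. Santos, D. Kusnezov and Ph. Jacquod, *Ground state properties of many-body systems in the two-body random ensemble and random matrix theory*, arXiv:nucl-th/0201049.
6. E. Carro, L. Benet and I. Pérez Castillo, *A smooth transition towards a Tracy-Widom distribution for the largest eigenvalue of interacting k-body fermionic Embedded Gaussian Ensembles*, arXiv:2210.05730.
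7. V. K. B. Kota, N. D. Chavda and M. Vyas, *Embedded random matrix ensembles to statistical shell model: operation of q-normal forms*, arXiv:2606.29210.
8. J. Tall and S. Tomsovic, *Double-scaled bosonic and fermionic embedded ensembles, complex SYK, and the dual Hilbert space*, arXiv:2604.14522.
9. A. Basu, P. K. Kothari and S. Midha, *Sharp bounds on ground state energy of the SYK model*, arXiv:2607.27185.
10. Y. He, *Free energy and spectral edge of the SYK model*, arXiv:2607.18998.
11. Y. Kamijima, S. Nakajima, R. Noda and K. Sasaya, *A central limit theorem for high-temperature SYK model*, arXiv:2610.18440.
12. G. Gur-Ari, R. Mahajan and A. Vaezi, *Does the SYK model have a spin glass phase?*, arXiv:1806.10145.
13. Z. Bao, G. Pan and W. Zhou, *Central limit theorem for partial linear eigenvalue statistics of Wigner matrices*, arXiv:1206.0508.
14. M. R. Christiansen, *Hilbert–Schmidt estimates for fermionic 2-body operators*, arXiv:2305.00834.
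15. F. L. A. Visconti, *Hilbert–Schmidt norm estimates for fermionic reduced density matrices*, arXiv:2504.03488.
16. S. Chatterjee, *Superconcentration and Related Topics*, Springer, 2014.
17. J. A. Tropp, *An introduction to matrix concentration inequalities*, Found. Trends Mach. Learn. **8** (2015) 1.
18. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
19. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18** (1978) 335.
20. X.-L. Qi and A. Streicher, J. High Energy Phys. **08** (2019) 012.
21. N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17** (1966) 1133.
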